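\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Fb}{\overline{\mathbb F}_p}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathbf H}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\nrd}{\operatorname{nrd}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\Ha}{\mathrm{Ha}}

\title{On the indivisibility of Heegner points\\ by all primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E$ be an elliptic curve over $\Q$, with a modular parametrization of Manin constant $c$. We prove that, with finitely many exceptions, a Heegner point of $E$ is not divisible over its ring class field by any prime $p\nmid c$. The set of exceptions does not depend on $p$, and nothing is assumed on the reduction of $E$ at $p$, on the splitting of $p$, or on the class number. If $c=\pm1$ and $E$ has no rational isogeny of prime degree, any number of Heegner points with large and pairwise coprime discriminants can be completed to a basis of the Mordell--Weil group over the compositum of their ring class fields.
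\end{abstract}

\section{Introduction}

Let $E$ be an elliptic curve over $\Q$ of conductor $N$, and let $\varphi\colon X_0(N)\to E$ be a non-constant morphism over $\Q$ with $\varphi(\infty)=0$. Let $\OO_D$ be the order of discriminant $D<0$ in $K=\Q(\sqrt D)$, and let $H_D$ be its ring class field. We call $D$ a \emph{Heegner discriminant} if it is prime to $N$ and all primes dividing $N$ split in $K$. It need not be fundamental. A \emph{Heegner point} of discriminant $D$ is a point $(A,A[\mathfrak n])$ of $X_0(N)$, with $\End(A)=\OO_D$ and $\OO_D/\mathfrak n\cong\Z/N\Z$. Its image in $E(H_D)$ bears the same name. This paper is about the following question.

\bigskip\noindent P{\small ROBLEM}: \emph{Let $y\in E(H_D)$ be a Heegner point, with $|D|$ large in terms of $\varphi$ alone. Can one have $y=nQ$, with $n\geq2$ and $Q\in E(H_D)$?}

\bigskip\noindent One may take for $n$ a prime $p$. There is a trivial source of examples, since $\varphi$ can be replaced by $p\varphi$. It is detected by the \emph{Manin constant}, the integer $c$ defined by $\varphi^*\omega=c\,f(q)\,dq/q$, where $\omega$ is a N\'eron differential and $f=\sum a_nq^n$ is the newform of $E$. For an optimal parametrization Manin conjectured that $c=\pm1$. This was proved for semistable curves by K. \v Cesnavi\v cius \cite{Ces}, and in general in a recent preprint of Z. Chi, S. Liu and P. Nie \cite{CLN}.

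The trace of $y$ to $K$ behaves quite differently from $y$. According to the conjecture of B. Gross and D. Zagier \cite{GZ}, its divisibility accounts for the Tamagawa numbers and for the Tate--Shafarevich group. For $y$ itself, much is known after tensoring with $\Q$. J. Nekov\'a\v r and N. Schappacher \cite{NS} showed that only finitely many Heegner points are torsion. M. Rosen and J. Silverman \cite{RS} proved that Heegner points attached to distinct fields are linearly independent when the odd parts of the class numbers are large. More general independence theorems are due to A. Buium and B. Poonen \cite{BP} and to J. Pila and J. Tsimerman \cite{PT}.

The results on divisibility that we know of fix the prime $p$ in advance. For a fixed field $K$ and growing conductor, they go back to C. Cornut \cite{Cor} and V. Vatsal \cite{Vat} (see also \cite{Bur}). For varying $K$, the closest works are the following two. Buium and Poonen \cite{BP} found, for a large prime $p$ split in $K$, a function modulo $p$ that detects divisibility by $p$. A. Burungale, H. Hida and Y. Tian \cite{BHT} used such a function to show that many character components of $y$ are not divisible by $p$. Their conclusion at $p$ is finer than the indivisibility of $y$. It requires that $p$ avoid a finite set, split in $K$ and not divide the class number. (They remark that one can also work with a fixed auxiliary prime inert in $K$.) The bound on $|D|$ depends on $p$, so these results do not exclude that every Heegner point is divisible by some prime.

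Here we obtain one bound for all primes. It gives a negative answer to the Problem whenever $c=\pm1$, hence, by \cite{CLN}, for every optimal parametrization.

\begin{thm}\label{main}
There is a constant $C(\varphi)$ with the following property. If $y$ is a Heegner point of discriminant $D$ and $|D|>C(\varphi)$, then
\[
y\notin pE(H_D)+E(\Q)\qquad\text{for every prime } p\nmid c.
\]
\end{thm}

The same constant serves for several points, however many they are.

\begin{thm}\label{several}
Let $y_1,\dots,y_r$ be Heegner points with pairwise coprime discriminants $D_1,\dots,D_r$, such that $|D_i|>C(\varphi)$ for all $i$. Put $\HH=H_{D_1}\cdots H_{D_r}$. Let $p\nmid c$ be a prime such that $E$ has no rational isogeny of degree $p$. Then $y_1,\dots,y_r$ are linearly independent over $\F_p$ in $E(\HH)/(pE(\HH)+E(\Q))$.
\end{thm}

We deduce an integral form of the independence of Heegner points, and a version of the theorem of Bashmakov and Ribet \cite{Rib} in which the exceptional primes do not depend on the points.

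\begin{cor}\label{cor}
Let $y_1,\dots,y_r$ and $\HH$ be as in Theorem~\ref{several}.
\begin{itemize}
\item[(i)] Suppose that $c=\pm1$ and that $E$ has no rational isogeny of prime degree. Then $E(\HH)$ is free, and the points $y_1,\dots,y_r$, together with any basis of $E(\Q)$, are part of a basis of $E(\HH)$.
\item[(ii)] Let $p\geq5$ be a prime with $p\nmid c$ and $\Gal(\Q(E[p])/\Q)=\mathrm{GL}_2(\F_p)$. Then, for all $n\geq1$,
\[
[\HH(E[p^n],p^{-n}y_1,\dots,p^{-n}y_r):\HH(E[p^n])]=p^{2nr}.
\]
\end{itemize}
\end{cor}

\begin{proof}
(i) By Lemma~\ref{torsion} below, $E(\HH)$ has no torsion. In particular $E(\Q)/pE(\Q)$ injects into $E(\HH)/pE(\HH)$ for all $p$. By Theorem~\ref{several} the given points are independent modulo every prime, so they form a basis of a direct summand.

(ii) By \cite[IV.3.4]{Ser1}, the group $\Gal(\Q(E[p^n])/\Q)$ contains $\mathrm{SL}_2(\Z/p^n\Z)$. The latter is perfect and $\HH/\Q$ is solvable, so $G=\Gal(\HH(E[p^n])/\HH)$ contains it too. As $-1\in G$, we have $H^1(G,E[p])=0$. The Kummer map embeds the Galois group of the extension in the statement into $E[p^n]^r$. If it is not onto, then $p^{n-1}$ times its image is a proper $G$-submodule of $E[p]^r$. Since $E[p]$ is absolutely irreducible, this submodule is killed by a map $(e_i)\mapsto\sum b_ie_i$, with integers $b_i$ not all divisible by $p$. Then $\sum b_iy_i$ is divisible by $p$ over $\HH(E[p^n])$, and hence over $\HH$ by inflation and restriction. This contradicts Theorem~\ref{several}.
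\end{proof}

The proof compares two estimates. A height argument shows that a prime dividing $y$ is $O(|D|^\varepsilon)$. In the other direction, we show that divisibility by $p$ already fails at a place above $p$ as soon as $|D|$ exceeds a fixed power of $p$. For split $p$ we use the function of Buium and Poonen. For inert $p$ we prove that the Heegner points fill a residue disc of $E(\Q_{p^2})$ modulo $p^3$. For $p\mid D$ we pull back $\omega$ along the point. Section~\ref{prel} collects the tools, and Section~\ref{proof} treats the three cases. Because of Siegel's theorem on class numbers, our constant $C(\varphi)$ is not effective.

\section{Preliminary results}\label{prel}

Unless otherwise stated, implied constants depend only on $\varphi$ and on $\varepsilon>0$. The field $H_D$ is Galois over $\Q$, with generalized dihedral group, and it is unramified at the primes not dividing $D$. By Siegel's theorem and the class number formula for orders, $h(D)=[H_D:K]$ satisfies
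\begin{equation}\label{siegel}
h(D)\gg|D|^{1/2-\varepsilon}.
\end{equation}

\begin{lem}\label{orbit}
Let $y\in E(H_D)$ be a Heegner point of discriminant $D$. Every other one has the form $\pm\tau y+T$, with $\tau\in\Gal(H_D/K)$ and $T\in E(\Q)_\tors$.
\end{lem}

\begin{proof}
The group $\Gal(H_D/K)$ and the Atkin--Lehner involutions $w$ together act transitively on the Heegner points of discriminant $D$ of $X_0(N)$ (see \cite{Gr1}). Since $f$ is an eigenvector of $w$, we have $\varphi\circ w=\pm\varphi+\varphi(w\infty)$. The last point is rational, and it is torsion by the Manin--Drinfeld theorem.
\end{proof}

\begin{thm}[Buium, Poonen \cite{BP}]\label{bp}
A subgroup of finite rank of $E(\overline\Q)$ contains the images under $\varphi$ of only finitely many CM points.
\end{thm}

\begin{lem}\label{torsion}
Let $\HH=H_{D_1}\cdots H_{D_r}$, where the $D_i$ are pairwise coprime Heegner discriminants. If $E$ has no rational isogeny of degree $p$, then $E(\HH)[p]=0$.
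\end{lem}

\begin{proof}
Otherwise $E[p]\subseteq E(\HH)$, because $E[p]$ is irreducible. By the Weil pairing, $\HH$ contains the $p$th roots of unity. The fields $H_{D_i}$ ramify at disjoint sets of primes, so $\Gal(\HH/\Q)$ is a product of generalized dihedral groups. Its abelian quotients are killed by $2$, and thus $p\leq3$. Moreover $\HH$ is unramified at the primes dividing $N$, so $\Q(E[p])$ is unramified outside $p$. For $p=2$ we get a cubic field unramified outside $2$, which does not exist. For $p=3$ we get an odd irreducible two-dimensional representation over $\F_3$ unramified outside $3$, which does not exist by \cite[p.~710]{Ser2}.
\end{proof}

We normalize the canonical height $\hat h$ so that it differs by $O(1)$ from the logarithmic Weil height of the abscissa in a minimal Weierstrass equation. Both parts of the next lemma are standard. The second is the unramified case of the argument of \cite{AD} and \cite{Sil}; we give it in order to control the dependence on $K$.

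\begin{lem}\label{height}
Let $D$ be a Heegner discriminant.
\begin{itemize}
\item[(i)] A Heegner point $y$ of discriminant $D$ satisfies $\hat h(y)\ll|D|^\varepsilon$.
\item[(ii)] A point $Q\in E(H_D)$ of infinite order satisfies $\hat h(Q)\gg(\log|D|)^{-4}$.
\end{itemize}
\end{lem}

\begin{proof}
(i) By the functoriality of heights, it is enough to bound the Weil height of $j(A)$, where $\End(A)=\OO_D$. This is an algebraic integer. Its $h(D)$ conjugates $j$ correspond to the reduced primitive forms of discriminant $D$, and $\log^+|j|\ll|D|^{1/2}/a$, where $a\leq|D|^{1/2}$ is the first coefficient of the form. Write $a=d^2a'$ with $a'$ squarefree. The congruence $b^2\equiv D\pmod{4a}$ has $O(a^\varepsilon d)$ solutions, so the sum of $1/a$ over the reduced forms is
\[
\ll|D|^\varepsilon\sum_{d,\,a'\leq|D|}\frac1{da'}\ll|D|^{2\varepsilon}.
\]
We conclude by \eqref{siegel}.

(ii) Let $\ell_0$ be a large constant. By Chebyshev's estimate there is a prime $\ell\nmid ND$ with $\ell_0<\ell\ll\log|D|$. Let $\mathfrak l$ be a prime of $K$ above $\ell$, of norm $\lambda\leq\ell^2$, and let $\gamma\in\Gal(H_D/K)$ be its Frobenius element. Let $T^2-bT+\lambda$ be the characteristic polynomial of the Frobenius endomorphism of $E$ over $\F_\lambda$, and put
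\[
R=(\gamma^2-b\gamma+\lambda)Q.
\]
No zero of this polynomial is a root of unity, so $R$ has infinite order. As $H_D/K$ is abelian, $R$ reduces to zero at every prime above $\mathfrak l$. Its abscissa has a pole of order at least $2$ at these primes, hence Weil height at least $\log\lambda$. If $\ell_0$ is large enough, we obtain
\[
1\leq\hat h(R)\leq(1+|b|+\lambda)^2\,\hat h(Q)\leq16\,\ell^4\,\hat h(Q).\qedhere
\]
\end{proof}

We shall need to embed quadratic orders in a given quaternion order. As in \cite{JK}, this is a question on ternary forms. Since our order varies with $p$, we use a uniform version of the theorem of Duke and Schulze-Pillot.

\begin{thm}[Blomer \cite{Blo}]\label{blomer}
There is an absolute constant $\beta$ with the following property. Let $S$ be a positive definite integral ternary quadratic form of level $N_S$. Let $r(S,n)$ be the number of representations of $n\geq1$ by $S$, and let $r(\operatorname{spn}S,n)$ be its weighted mean over the spinor genus of $S$. Then
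\[
r(S,n)=r(\operatorname{spn}S,n)+O_\varepsilon\bigl(N_S^{\beta}\,n^{13/28+\varepsilon}\bigr).
\]
\end{thm}

Recall that an embedding of $\OO_D$ in an order $\Lambda$ is \emph{optimal} if $K\cap\Lambda=\OO_D$.

\begin{lem}\label{embed}
There are absolute constants $C_0$ and $\alpha\geq1$ with the following property. Let $\Lambda$ be an order of reduced discriminant $\Delta$ in a definite quaternion algebra $B$ over $\Q$, and let $D<0$ be a discriminant. Suppose that, for every prime $\ell$, we have $\nrd(\Lambda_\ell^\times)=\Z_\ell^\times$ and $\OO_D\otimes\Z_\ell$ embeds optimally in $\Lambda_\ell$. If $|D|>C_0\Delta^\alpha$, then $\OO_D$ embeds optimally in $\Lambda$.
\end{lem}

\begin{proof}
In this proof the implied constants depend only on $\varepsilon$. Let $\Lambda_1=\Lambda,\dots,\Lambda_k$ be the left orders of representatives of the classes of locally principal right ideals of $\Lambda$. The mass formula \cite[Chapter 26]{Voi} gives $k\ll\Delta^2$. Let $m_i$ be the number of optimal embeddings of $\OO_D$ in $\Lambda_i$. Eichler's formula \cite[Theorem 30.4.7]{Voi} says that the total number of these embeddings, counted up to conjugation by units, is $h(D)$ times a product of local embedding numbers. The latter are positive integers by hypothesis. Hence
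\begin{equation}\label{eichler}
\max_i m_i\geq h(D)/k\gg\Delta^{-2}|D|^{1/2-\varepsilon}.
\end{equation}

Let $S_i$ be the lattice of elements of trace zero in $\Z+2\Lambda_i$, with the reduced norm as quadratic form. Its determinant, and hence its level, is $O(\Delta^2)$. For a discriminant $d<0$, the image of $\sqrt d$ identifies the embeddings of $\OO_d$ in $\Lambda_i$ with the vectors of norm $|d|$ in $S_i$. If $m$ is the conductor of $\OO_D$, M\"obius inversion gives
\[
m_i=\sum_{u\mid m}\mu(u)\,r(S_i,|D|/u^2).
\]
We have $\nrd(B^\times)=\Q_{>0}$ and $\nrd(\widehat\Lambda^\times)=\widehat\Z^\times$. Therefore every class in $B^\times\backslash\widehat B^\times/\widehat\Lambda^\times$ has a representative of reduced norm $1$, and all the $S_i$ lie in one spinor genus. By Theorem~\ref{blomer},
\[
m_i-m_1\ll\Delta^{2\beta}|D|^{13/28+\varepsilon}.
\]
Comparing with \eqref{eichler}, we get $m_1>0$ when $|D|$ exceeds a constant times a fixed power of $\Delta$.
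\end{proof}

For the rest of this section we fix a prime $p$. Let $W$ be the ring of Witt vectors of $\Fb$, let $L=W[1/p]$, and let $\sigma$ be the Frobenius automorphism of $L$. We fix an embedding of $\overline\Q$ in $\overline L$.

Let $X$ be the modular curve over $\Z_p$ classifying generalized elliptic curves with an embedding of $\mu_N$. As $N\geq11$, it is a fine moduli scheme, smooth and with geometrically irreducible fibres \cite[\S9.3]{DI}. It is proper if $p\nmid N$. We keep the name $\varphi$ for the induced map from $X_{\Q_p}$ to $E$, and the name Heegner point for the points of $X$ above the Heegner points of $X_0(N)$. Since $X$ is smooth, $\varphi$ extends to a morphism from $X$ to the N\'eron model $\mathcal E$ of $E$ over $\Z_p$. Its image lies in the identity component $\mathcal E^0$.

Suppose that $p\nmid N$. Let $\bar x\in X(\Fb)$ be a point which is not a cusp, and let $(\bar A,\bar C)$ be the underlying elliptic curve with its cyclic subgroup. The completed local ring $W[[t]]$ of $X_W$ at $\bar x$ is the universal deformation ring of $\bar A$. If $\bar x$ is supersingular, $\Lambda(\bar x)=\End(\bar A,\bar C)$ is an Eichler order of level $N$ in the quaternion algebra ramified at $p$ and $\infty$.

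For a Heegner discriminant $D$ we write
\[
D=p^{2s}D',\qquad\text{with $p$ not dividing the conductor of }\OO_{D'}.
\]
We call the pair $(p,D)$ \emph{exceptional} if $p=2$, $s=1$ and $2$ splits in $K$. In that case $H_D=H_{D'}$. The next lemma gathers what we need from the work of Serre and Tate \cite{Ka2} and of Gross \cite{Gr2}.

\begin{lem}\label{lifts}
Suppose that $p\nmid N$.
\begin{itemize}
\item[(i)] If $p$ splits in $K$, the Heegner points of discriminant $D$ have at least $h(D')$ distinct reductions in $X(\Fb)$.
\item[(ii)] Let $\bar x$ be supersingular, and let $\OO_{D'}$ be optimally embedded in $\Lambda=\Lambda(\bar x)$. Then $\bar x$ lifts to a Heegner point of discriminant $D$. If $p\nmid D$, one can take a lift over $W$ whose formal group modulo $p^3$ has endomorphism ring $\OO_D\otimes\Z_p+p^2\Lambda_p$.
\item[(iii)] Suppose that $p\mid D$ and that $(p,D)$ is not exceptional. Let $x$ be a Heegner point of discriminant $D$, and let $t$ be a coordinate at its reduction. Then $t(x)$ is a uniformizer of a finite extension $M$ of $L$ which contains $H_D$, and $[M:L]\geq\max\{2,p^s/2\}$.
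\end{itemize}
\end{lem}

\begin{proof}
Suppose first that $p$ splits in $K$. There are $h(D')$ ordinary curves over $\Fb$ with endomorphism ring $\OO_{D'}$. The curves with endomorphism ring $\OO_D$ are their lifts whose Serre--Tate parameter is a primitive $p^s$th root of unity $\zeta$. This gives (i). It also gives (iii) in this case, with $M=L(\zeta)$.

Suppose now that $p$ does not split. For (ii), take the lift $A$ of $\bar A$ whose formal group is a quasi-canonical lift of level $s$ for $\OO_{D'}\otimes\Z_p$ (the canonical lift if $s=0$). The conductor of $\OO_{D'}$ is prime to $N$, so the embedding is also optimal in $\End(\bar A)$. Hence $\End(A)=\OO_D$. The lift $C$ of $\bar C$ is stable under $\OO_D$, and so $C=A[\mathfrak n]$, where $\mathfrak n$ is the kernel of $\OO_D\to\End(C)=\Z/N\Z$. The last assertion of (ii) is \cite[Proposition 3.3]{Gr2}.

For $s\geq1$, part (iii) follows from \cite[Proposition 5.3]{Gr2}: $t(x)$ is a uniformizer of an extension $M$ of $LK$, and $[M:L]$ is $p^{s-1}(p+1)$ or $2p^s$, according as $p$ is inert or ramified in $K$. For $s=0$ the prime $p$ ramifies in $K$, and $x$ is a canonical lift, defined over the quadratic extension $M=LK$. If $t(x)$ were not a uniformizer, the curve $A$ would be a constant deformation modulo $p$. Its endomorphisms would then act on the Lie algebra modulo $p$ through $\Fb$. But an element of $\OO_D$ which is a uniformizer of $M$ acts by a non-zero nilpotent. In all cases $M$ contains $K$ and $j(A)$, and therefore $H_D$.
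\end{proof}

We denote by $\bar f$ the reduction of $f$ modulo $p$, and by $\Ha$ the Hasse invariant. The latter has weight $p-1$ and $q$-expansion $1$, and it has simple zeros exactly at the supersingular points. By Katz \cite{Ka1}, for $p\nmid N$ the operator $\theta=q\,d/dq$ sends forms modulo $p$ of weight $k$ to forms of weight $k+p+1$. Moreover, if $p\nmid k$ and a form of weight $k$ is not divisible by $\Ha$, then neither is its image.

\begin{lem}\label{ss}
If $p\nmid N$, there is a supersingular point of $X(\Fb)$ at which $\bar f$ does not vanish.
\end{lem}

\begin{proof}
Otherwise $\bar f=\Ha\cdot f_1$, where $f_1$ has weight $3-p$ and $q$-expansion $q+\cdots$. There is no such form in weight $\leq0$. Hence $p=2$, and $f_1$ is a form of weight $1$ not divisible by $\Ha$. By Katz's theorem, $\theta f_1$ is not divisible by $\Ha$. On the other hand $a_{2n}\equiv a_2a_n\pmod 2$, so
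\[
(\theta f_1)(q)=\sum_{n\text{ odd}}a_nq^n=\bar f(q)-a_2\bar f(q^2).
\]
Thus $\theta f_1=\Ha^2\cdot(\bar f-a_2f_1^2)$, a contradiction.
\end{proof}

\section{Indivisibility by $p$}\label{proof}

Throughout this section $p$ is a prime not dividing $c$, and $D$ is a Heegner discriminant. We put $H=H_D$ and keep the notation of Section~\ref{prel}. Implied constants do not depend on $p$ or $D$. The first two propositions bound $|D|$ under the following hypothesis:
\begin{equation}\label{hyp}
\begin{gathered}
\text{there is $y_0\in E(H)$ such that every Heegner point}\\
\text{of discriminant $D$ lies in }\pm y_0+pE(H)+E(\Q)_\tors.
\end{gathered}
\end{equation}

The homomorphism $\delta$ and the function $g$ in the next proof are those of \cite{BP}; see also \cite{BDP} and \cite{BHT}. We construct them directly, because we need them at all primes, including $2$ and the primes of bad reduction.

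\begin{pro}[The split case]\label{split}
Suppose either that $p\nmid D$ and $p$ splits in $K$, or that $(p,D)$ is exceptional. If \eqref{hyp} holds, then $|D|\ll p^5$.
\end{pro}

\begin{proof}
In both cases $H\subset L$. Put $\eta=1$ if $p\nmid N$ and $\eta=0$ if $p\mid N$, and let
\[
P(T)=p-a_pT+\eta T^2.
\]
The operator $P(\sigma)$ kills $\mathcal E^0(\Fb)$. Indeed, for good reduction $P$ is the characteristic polynomial of Frobenius; for multiplicative reduction $\sigma$ acts as $a_pp$, with $a_p=\pm1$; and for additive reduction $P=p$. The logarithm of the formal group $\widehat E$ attached to $\omega$ maps $\widehat E(pW)$ to $pW$. So we have a homomorphism
\[
\delta\colon\mathcal E^0(W)\to W,\qquad\delta(R)=p^{-1}\log\bigl(P(\sigma)R\bigr).
\]
The index $\kappa$ of $\mathcal E^0(W)$ in $E(L)$ is bounded in terms of $E$, and it is $1$ if $p\nmid N$. Hence $\delta$ extends uniquely to a homomorphism $E(L)\to L$. The extension commutes with $\sigma$ and kills torsion, and its image is contained in at most $\kappa$ cosets of $W$.

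We now compute $\delta$ on Heegner points. Let $U$ be the affine open subset of $X_{\Fb}$ formed by the ordinary points and the cusp $\infty$. Let $\operatorname{Spf}\mathcal A$ be the corresponding open part of the $p$-adic completion of $X_W$. The quotient by the canonical subgroup defines a $W$-endomorphism $V$ of $\operatorname{Spf}\mathcal A$; the level structure on the quotient is the one that the dual isogeny maps to the given one. This endomorphism acts as $\sigma$ on $U(\Fb)$, and as $q\mapsto q^p$ on $q$-expansions. The point
\[
\Psi=p\,\varphi-a_p\,\varphi\circ V+\eta\,\varphi\circ V^2
\]
of $\mathcal E^0$ over $\operatorname{Spf}\mathcal A$ vanishes on $U(\Fb)$. As $U$ is reduced, $\Psi\in\widehat E(p\mathcal A)$, and we can define
\[
g=(pc)^{-1}\log\Psi\in\mathcal A.
\]
At the cusp, $\log\varphi=c\sum a_nq^n/n$. The Hecke relations $a_{pn}=a_pa_n-\eta\,p\,a_{n/p}$ then give
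\[
g(q)=\sum_{p\nmid n}\frac{a_n}{n}\,q^n=q+\cdots.
\]
Hence the reduction $\bar g$ is a non-constant function on the irreducible curve $U$. If $p\nmid2N$, a comparison of $q$-expansions shows that $\bar g=\theta^{p-2}\bar f/\Ha^p$, a quotient of two forms of weight $p^2-p$. Only finitely many primes divide $2N$, so for all $p$ we have
\begin{equation}\label{degree}
\deg\bar g\ll p^2.
\end{equation}

Each of the $h(D')$ elliptic curves $A$ with endomorphism ring $\OO_{D'}$ is the canonical lift over $W$ of its reduction, and these reductions are distinct. Choose $\mathfrak n$ so that the $p$-part of $A[\mathfrak n]$ is connected. Then $A[\mathfrak n]\cong\mu_N$ over $W$. We obtain a set $Z\subset X(W)$ of $h(D')$ Heegner points of discriminant $D'$, with distinct reductions in $U$. For $x\in Z$, both $Vx$ and $\sigma x$ are the canonical lift of the same point of $U$, so they are equal. Likewise $V^2x=\sigma^2x$. Therefore $\Psi(x)=P(\sigma)\varphi(x)$, that is,
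\begin{equation}\label{reciprocity}
\delta(\varphi(x))=c\,g(x)\qquad(x\in Z).
\end{equation}

Suppose that $p\nmid D$, so that $D=D'$. By \eqref{hyp}, the left-hand side of \eqref{reciprocity} lies in $\pm\delta(y_0)+p\,\delta(E(L))$. Hence $\bar g$ takes at most $2\kappa$ values on the reductions of the points of $Z$. By \eqref{degree} we get $h(D)\ll p^2$, and \eqref{siegel} gives $|D|\ll p^5$.

Suppose that $(p,D)$ is exceptional, so that $p=2\nmid N$ and $D=4D'$. The three points of $X_0(N)$ which are $2$-isogenous to $x\in Z$ are $\sigma x$, $\sigma^{-1}x$ and a Heegner point $x^*$ of discriminant $D$. Thus
\[
\varphi(x^*)=(a_2-\sigma-\sigma^{-1})\,\varphi(x).
\]
By \eqref{hyp} we have $\delta(\varphi(x^*))\equiv\delta(y_0)\pmod 2$. Applying $\sigma\delta$ and using \eqref{reciprocity}, we see that $\bar g^4+a_2\bar g^2+\bar g$ is constant on the reductions of the points of $Z$. So $\bar g$ takes at most $4$ values there. Hence $h(D')$ is bounded, and so is $|D|$.
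\end{proof}

The use of supersingular reduction to prove indivisibility comes from \cite{Cor} and \cite{Vat}, where one reduces modulo an auxiliary prime. We work at $p$ itself and inside a single residue disc. For fixed $p$, the distribution of CM points in such a disc is studied in \cite{HMR}.

\begin{pro}[The inert case]\label{inert}
Suppose that $p\nmid D$ and that $p$ is inert in $K$. If \eqref{hyp} holds, then $|D|\leq C_0(Np^5)^\alpha$.
\end{pro}

\begin{proof}
Assume the contrary. We have $p\nmid N$. The prime $p$ of $K$ splits completely in $H$, so $H$ is contained in the unramified quadratic extension $\Q_{p^2}$ of $\Q_p$. By Lemma~\ref{ss}, there is a supersingular point $\bar x$ with $\bar f(\bar x)\neq0$. As $p\nmid c$, the differential $\varphi^*\omega$ does not vanish at $\bar x$, and $\varphi\colon X\to\mathcal E$ is \'etale there. Put $\Lambda=\Lambda(\bar x)$.

We first construct $p^4$ suborders of $\Lambda$. Write
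\[
\Lambda_p=\Z_{p^2}\oplus\Z_{p^2}\Pi,\qquad\Pi^2=p,\qquad\Pi a=a^\sigma\Pi\quad(a\in\Z_{p^2}).
\]
The order $\Omega=\Z_{p^2}+p^2\Lambda_p$ has index $p^4$ in $\Lambda_p$, and $\Omega^\times$ has index $p^4$ in $\Lambda_p^\times$. Let $\xi$ generate $\Z_{p^2}$ over $\Z_p$, so that $\xi^\sigma-\xi$ is a unit. For $\gamma=a+b\Pi\in\Lambda_p^\times$, the coefficient of $\Pi$ in $\gamma\xi\gamma^{-1}$ is
\[
ab\,(\xi^\sigma-\xi)/\nrd(\gamma).
\]
Since $a$ is a unit, $\gamma$ normalizes $\Omega$ if and only if $p^2\mid b$, that is, $\gamma\in\Omega^\times$. Hence $\Omega$ has exactly $p^4$ conjugates $\Omega_1,\dots,\Omega_{p^4}$ under $\Lambda_p^\times$. Let $\Lambda^{(i)}$ be the order which equals $\Omega_i$ at $p$ and agrees with $\Lambda$ at the other primes. Its reduced discriminant is $Np^5$.

The hypotheses of Lemma~\ref{embed} hold for $\Lambda^{(i)}$ and $D$. At $p$ this is because $\Omega_i$ contains a copy of $\Z_{p^2}\cong\OO_D\otimes\Z_p$. At $\ell\mid N$ it is because the Eichler order contains $\Z_\ell\times\Z_\ell\cong\OO_D\otimes\Z_\ell$. At the remaining primes the order is a matrix ring. So $\OO_D$ embeds optimally in $\Lambda^{(i)}$. As $\OO_D$ is maximal at $p$, this embedding is also optimal in $\Lambda$.

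Let $x_i\in X(W)$ be the lift of $\bar x$ given by Lemma~\ref{lifts}(ii). The endomorphism ring of its formal group modulo $p^3$ is contained in $\Omega_i$ and has index $p^4$ in $\Lambda_p$, so it equals $\Omega_i$. Hence the $x_i$ are pairwise distinct modulo $p^3$. Since $\varphi$ is \'etale at $\bar x$, the Heegner points $\varphi(x_i)\in E(\Q_{p^2})$ are congruent modulo $p$ and pairwise distinct modulo $p^3$.

Let $E_n\subset E(\Q_{p^2})$ be the kernel of reduction modulo $p^n$. The group $E_1/E_3$ has order $p^4$. Therefore the points $\varphi(x_i)$ fill a whole coset of $E_1$, modulo $E_3$. The logarithm identifies $E_2$ with $p^2\Z_{p^2}$, also for $p=2$, so $E_3=pE_2$. Consider
\[
\Gamma=E(\Q_{p^2})\big/\bigl(pE(\Q_{p^2})+E(\Q_{p^2})_\tors\bigr)\cong(\Z/p\Z)^2,
\]
and let $\Gamma_1$ be the image of $E_1$ in $\Gamma$. The images of the $\varphi(x_i)$ fill a coset of $\Gamma_1$. Now $\Gamma/\Gamma_1$ is a quotient of $\mathcal E(\F_{p^2})$, whose $p$-part is cyclic. Hence $\Gamma_1\neq0$, and the Heegner points have at least $p$ images in $\Gamma$. But by \eqref{hyp} they have at most two images, and only one if $p=2$. This is a contradiction.
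\end{proof}

In the last case we evaluate $\omega$ in the module of K\"ahler differentials of a ramified extension, as in Fontaine's construction of $p$-adic periods \cite{Fon}.

\begin{pro}[The ramified case]\label{ramified}
Suppose that $p\mid D$ and that $(p,D)$ is not exceptional. Let $F$ be a number field unramified at $p$. If every Heegner point of discriminant $D$ lies in $pE(HF)+E(F)$, then $|D|\ll p^\alpha$.
\end{pro}

\begin{proof}
We have $p\nmid Nc$. So the reduction of $\varphi^*\omega$ is a non-zero regular differential on the complete curve $X_{\Fb}$. The number $b$ of its zeros, counted with multiplicity, depends only on $N$.

Let $x$ be a Heegner point of discriminant $D$ on $X$, with reduction $\bar x$. Let $t$ and $M$ be as in Lemma~\ref{lifts}(iii), and put $\pi=t(x)$ and $e=[M:L]$. Note that $F\subset L$ and $HF\subset M$. The ring of integers of $M$ is $\OO_M=W[\pi]$, and its different over $W$ is divisible by $\pi^{e-1}$. Hence
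\[
\Omega^1_{\OO_M/W}\big/\pi^{e-1}\Omega^1_{\OO_M/W}=(\OO_M/\pi^{e-1})\,d\pi
\]
is free of rank one over $\OO_M/\pi^{e-1}$. Since $\omega$ is an invariant differential, the map
\[
\partial\colon E(M)=\mathcal E(\OO_M)\to(\OO_M/\pi^{e-1})\,d\pi,\qquad R\mapsto R^*\omega,
\]
is a homomorphism. It vanishes on $E(L)=\mathcal E(W)$. It also vanishes on $pE(M)$, because its target is killed by $p$. By hypothesis, then, $\partial(\varphi(x))=0$.

Write $\varphi^*\omega=u(t)\,dt$, with $u\in W[[t]]$. Then $\partial(\varphi(x))=u(\pi)\,d\pi$, so $\pi^{e-1}$ divides $u(\pi)$. As $\OO_M/\pi^{e-1}=\Fb[t]/(t^{e-1})$, the reduction of $u$ vanishes to order at least $e-1\geq1$ at $t=0$. We draw two conclusions. First, $p^s\leq2e\leq2(b+1)$, and so
\begin{equation}\label{cond}
|D|\ll|D'|.
\end{equation}
Second, every Heegner point of discriminant $D$ reduces to one of the zeros of the reduction of $\varphi^*\omega$.

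If $p$ splits in $K$, Lemma~\ref{lifts}(i) gives $h(D')\leq b$. Then $|D'|$ is bounded, and so is $|D|$ by \eqref{cond}.

If $p$ does not split in $K$, let $\bar z$ be a supersingular point with $\bar f(\bar z)\neq0$, as in Lemma~\ref{ss}. No Heegner point of discriminant $D$ reduces to $\bar z$. By Lemma~\ref{lifts}(ii), $\OO_{D'}$ does not embed optimally in $\Lambda(\bar z)$. Yet the local hypotheses of Lemma~\ref{embed} hold for this order. Away from $p$ this is seen as in the previous proof. At $p$, the ring $\OO_{D'}\otimes\Z_p$ is the ring of integers of a quadratic field, and $\Lambda(\bar z)_p$ is the maximal order of the quaternion division algebra. Hence $|D'|\leq C_0(Np)^\alpha$, and we conclude by \eqref{cond}.
\end{proof}

\begin{proof}[\bf Proof of Theorems~\ref{main} and~\ref{several}]
We prove the following claim. \emph{Let $y$ be a Heegner point of discriminant $D$, let $p\nmid c$ be a prime, and let $F$ be a Galois number field unramified at the primes dividing $D$. Suppose that $F=\Q$ or that $E(HF)[p]=0$. If $y\in pE(HF)+E(F)$, then $|D|$ is at most a constant $C(\varphi)$.}

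Write $y=pQ+R$, with $Q\in E(HF)$ and $R\in E(F)$. The field $H\cap F$ is unramified at all primes, so it is $\Q$. We may therefore identify $\Gal(H/\Q)$ with $\Gal(HF/F)$. For $\tau$ in this group,
\begin{equation}\label{conj}
\tau y=p\,\tau Q+R\qquad\text{and}\qquad\tau y-y=pQ_\tau,\quad\text{where }Q_\tau=\tau Q-Q.
\end{equation}
The point $Q_\tau$ belongs to $E(H)$. This is clear if $F=\Q$. Otherwise, its conjugates over $H$ differ from it by elements of $E(HF)[p]=0$.

By \eqref{conj} and Lemma~\ref{orbit}, the hypothesis \eqref{hyp} holds with $y_0=y$, and every Heegner point of discriminant $D$ lies in $pE(HF)+E(F)$. If $p\mid D$, then $F$ is unramified at $p$. So one of Propositions~\ref{split}, \ref{inert} and~\ref{ramified} applies, and in every case
\begin{equation}\label{upper}
|D|\ll p^{5\alpha}.
\end{equation}

Suppose that $\tau y-y$ is torsion for all $\tau$. Summing over $\tau$, we see that a non-zero multiple of $y$ lies in $E(\Q)$. The points with this property form a group of finite rank, so $|D|$ is bounded by Theorem~\ref{bp}.

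Otherwise some $Q_\tau$ has infinite order. By Lemma~\ref{height},
\[
p^2(\log|D|)^{-4}\ll p^2\,\hat h(Q_\tau)=\hat h(\tau y-y)\leq4\,\hat h(y)\ll|D|^\varepsilon.
\]
Hence $p\ll|D|^\varepsilon$. Taking $\varepsilon=1/(10\alpha)$ and inserting this in \eqref{upper}, we find $|D|\ll|D|^{1/2}$. The claim follows.

Theorem~\ref{main} is the case $F=\Q$. For Theorem~\ref{several}, suppose that $\sum b_iy_i\in pE(\HH)+E(\Q)$, where, say, $p\nmid b_1$. Put $F=H_{D_2}\cdots H_{D_r}$. This field is Galois and unramified at the primes dividing $D_1$, and $y_1\in pE(H_{D_1}F)+E(F)$. By Lemma~\ref{torsion} we have $E(H_{D_1}F)[p]=0$. The claim gives $|D_1|\leq C(\varphi)$, contrary to the hypothesis.
\end{proof}

\end{document}
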